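\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\bRic}{\overline{\operatorname{Ric}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\begin{document}
\title[Mean convexity of $C^{1,1}$ hypersurfaces]{Mean convexity of $C^{1,1}$ hypersurfaces with nonnegative scalar curvature}
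\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed immersed $C^{1,1}$ hypersurface in $\R^{n+1}$ is weakly mean convex if its scalar curvature is nonnegative almost everywhere. This was shown by Huang and Wu for embeddings of class $C^{n+1}$, and recently by Ghomi for immersions of class $C^{2,1}$. The statement is false in $C^{1,\alpha}$ for every $\alpha<1$. The result extends to Riemannian manifolds which carry a convex function with Hessian of rank at least three, and this rank is optimal. The proof is based on an estimate of Carleman type for an anisotropic obstacle problem on the hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

The Gauss equation does not distinguish the second fundamental form $A$ of a hypersurface from $-A$. A sign condition on the intrinsic curvature therefore leaves two alternatives at each point, and if the condition is not strict, the hypersurface may pass from one to the other where $A$ vanishes. Chern--Lashof~\cite{CL} and Sacksteder~\cite{S} showed that this does not happen on a closed hypersurface of nonnegative sectional curvature in $\R^{n+1}$. Sacksteder assumed $n+1$ derivatives, but in the closed case two are enough (see \cite[Section 7]{GX}). For surfaces, degree theory gives convexity theorems even below $C^{1,1}$; see Conti--De~Lellis--Sz\'ekelyhidi~\cite{CDS} and Pakzad~\cite{P}.

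For the scalar curvature $R=H^2-|A|^2$, the two alternatives are the two signs of the mean curvature $H$. Huang--Wu~\cite[Theorem 1]{HW} proved that $H$ does not change sign on a closed embedded $C^{n+1}$ hypersurface with $R\ge0$. Ghomi~\cite{G} has recently found another proof, which applies to immersions of class $C^{2,1}$ and to Riemannian ambient spaces.

The hypothesis and the conclusion of this theorem involve only two derivatives, so one would like to know whether more are needed. We show that they are not, and that the second derivatives need not even be continuous. All hypersurfaces in this article are connected, without boundary, and of dimension $n\ge2$. On a $C^{1,1}$ hypersurface, $A$ exists almost everywhere and is locally bounded, and $R$ is defined by the Gauss equation.

\begin{THM}\label{th:main}
Let $M$ be a closed immersed $C^{1,1}$ hypersurface in $\R^{n+1}$. If $R\ge0$ almost everywhere, then $M$ has a continuous unit normal for which $H\ge0$ almost everywhere.
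\end{THM}

In particular, if $M$ is $C^2$, then $H\ge0$ at every point. The theorem is optimal in the H\"older scale: in Example~\ref{ex:holder} we give a counter-example which is $C^{1,\alpha}$ for all $\alpha<1$ and smooth outside a closed set of measure zero.

Theorem~\ref{th:main} is a special case of a result in a smooth Riemannian manifold $(N^{n+1},\bar g)$. We mark the curvatures and the connection of $N$ by a bar. Following Ghomi, we replace $R\ge 0$ by the condition that, for almost every $p\in M$,
\begin{equation}\label{eq:hyp}
 R\ge \overline R-2\,\bRic(X,X)\qquad\text{for all unit vectors }X\in T_pN.
\end{equation}
It holds, for instance, if the sectional curvature of $N$ is at most $k$ and $R\ge n(n-1)k$. If $N$ is Einstein, it says that $H^2\ge|A|^2$.

\begin{THM}\label{th:riem}
Suppose that $N$ carries a smooth convex function whose Hessian has rank at least three at every point. Let $M$ be a closed immersed $C^{1,1}$ hypersurface in $N$ satisfying \eqref{eq:hyp}. Then $M$ has a continuous unit normal for which $H\ge0$ almost everywhere.
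\end{THM}

This covers Cartan--Hadamard manifolds and the open hemisphere. For $C^{2,1}$ hypersurfaces and a Hessian of full rank, it is \cite[Corollary 3.2]{G}. Rank two is not enough (Example~\ref{ex:rank}). We deduce Theorem~\ref{th:riem} from the next statement, which requires no completeness. We call $\rho\in C^\infty(N)$ \emph{admissible} at a point of $M$ if the restriction $h$ of $\overline\nabla{}^2\rho$ to the tangent space of $M$ satisfies $\tr h>|h|$ there. We say that $H$ \emph{has a sign} on an open set if $H\ge0$ almost everywhere on it, or $H\le0$ almost everywhere on it.

\begin{THM}\label{th:cap}
Let $M$ be a two-sided immersed $C^{1,1}$ hypersurface in a Riemannian manifold $N$ satisfying \eqref{eq:hyp}, and let $\rho$ be admissible on $M$. Then $H$ has a sign on each relatively compact connected component of $\{p\in M:\rho(p)>0\}$.
\end{THM}

Both earlier proofs use the extra derivatives along the zero set of $A$. Huang and Wu need each component of this set to lie in a hyperplane. This rests on theorems of Morse and Sard, which fail at low regularity~\cite{W}. Ghomi cuts off the Newton tensor $Hg-A$ at the boundary of $\{H>0\}$ and integrates by parts, using that the truncated tensor is Lipschitz. Mollification does not help, because the condition $H^2\ge|A|^2$ is not convex. In the $C^{1,1}$ case there is the further difficulty that $H$ could jump between positive and negative values without vanishing. For the Hessian of a $C^{1,1}$ function with uniformly positive determinant, the analogous jumps were excluded only recently, by Guerra--Tione~\cite{GuT}.

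Our argument does not look at the zero set of $A$. We measure the failure of mean convexity by the solution $u\ge0$ of an obstacle problem. The problem is chosen so that the second symmetric function $\sigma_2$ of $B=A-\nabla^2u$ is negative on $\{u>0\}$, up to a term of lower order. The divergence structure of $\sigma_2$ (see Reilly~\cite{R} and Cheng--Yau~\cite{CY}) allows us to compare the integrals of $\sigma_2(A)$ and $\sigma_2(B)$ against the weight $e^{\lambda\rho}$. If the operator of the obstacle problem is matched with the Hessian of the weight, all leading terms in the comparison have the same sign (Theorem~\ref{th:carleman}). It follows that mean convexity spreads from the maxima of $\rho$ to lower levels. An exponential weight also appears in \cite[Lemma 2.3]{G}, and the comparison is related in spirit to the quasiconvexity theorem of Faraco--Zhong~\cite{FZ}. Generic height functions were used in the convex case by Chern--Lashof~\cite{CL} and do~Carmo--Lima~\cite{DL}.

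Once the sign of $H$ is known, the hypersurface can be smoothed. This extends \cite[Theorem 3]{HW}.

\begin{THM}\label{th:mcf}
Let $M$ be as in Theorem~\ref{th:main}, with $R\ge0$ almost everywhere. There is a mean curvature flow $\{M_t\}_{0<t\le T}$ of smooth closed immersed hypersurfaces with strictly positive scalar curvature such that $M_t\to M$ in $C^1$ as $t\to0$.
\end{THM}

Two questions are not settled here. We do not know whether Theorem~\ref{th:main} holds for $C^1$ hypersurfaces of class $W^{2,2}$, where $R$ is still integrable. Also, Theorem~\ref{th:riem} does not apply to the whole sphere $\mathbb S^{n+1}$.

Section~\ref{se:identity} contains the linear algebra and an integral identity. The main estimates are proved in Section~\ref{se:obstacle}, and the four theorems are derived from them in Section~\ref{se:proofs}. Section~\ref{se:examples} gives the examples. Two standard constructions are deferred to Appendix~\ref{se:appendix}.

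\section{An integral identity}\label{se:identity}

Consider an $n$-dimensional vector space with an inner product $g$. For symmetric bilinear forms $B,B'$ put
\[
 [B,B']=\tr B\,\tr B'-\langle B,B'\rangle,\qquad \Gamma=\{B:\tr B>|B|\}.
\]
Thus $[B,B]=2\sigma_2(B)$, and $\Gamma$ is the G\aa rding cone of $\sigma_2$. A nonsymmetric form inside the bracket is replaced by its symmetric part, and $\alpha\beta$ denotes the symmetric part of $\alpha\otimes\beta$.

The bracket is Lorentzian, since it is positive on $g$ and negative definite on traceless forms. We have $[B,B]\ge0$ if and only if $B\in\overline\Gamma\cup(-\overline\Gamma)$. By the Cauchy--Schwarz inequality, $[B,B']\ge0$ for $B,B'\in\overline\Gamma$, with strict inequality if $B\in\Gamma$ and $B'\neq0$. A positive semidefinite form lies in $\overline\Gamma$, and it lies in $\Gamma$ if its rank is at least two. Every form in $\Gamma$ has at least two positive eigenvalues. We write $a\approx b$ if $C^{-1}b\le a\le Cb$.

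\begin{prop}\label{pr:algebra}
Let $h$ belong to a fixed compact subset of $\Gamma$, and let $\theta$ be any covector. Denote by $|\cdot|_*$ the norm on tensors given by the inner product $g+\theta^2$, and set
\[
 S=h+\theta^2,\qquad \omega=\sqrt{1+|\theta|^2},\qquad \|B\|^2=2\frac{[S,B]^2}{[S,S]}-[B,B].
\]
Then $S\in\Gamma$ and $\|\cdot\|$ is a norm. For covectors $\alpha$ and symmetric forms $B,B'$ we have, with constants independent of $\theta$,
\begin{gather}
 |\theta|_*\le1,\qquad |\alpha|_*\le|\alpha|\le\omega|\alpha|_*,\qquad |B|_*\le |B|,\label{eq:alg1}\\
 [S,S]\approx\omega^2,\qquad [S,\alpha^2]\approx\omega^2|\alpha|_*^2,\label{eq:alg2}\\
 |[B,B']|\le\|B\|\,\|B'\|,\qquad \|B\|\le C\omega|B|_*.\label{eq:alg3}
\end{gather}
\end{prop}
\begin{proof}
Take an orthonormal basis whose last element is parallel to $\theta$. The norm $|\cdot|_*$ is computed by dividing each component by $\omega$ once for every index equal to $n$. This gives \eqref{eq:alg1}, and also
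\[
 \omega^2|\alpha|_*^2=|\alpha|^2+|\theta|^2\sum_{i<n}\alpha_i^2=|\alpha|^2+[\theta^2,\alpha^2].
\]
Since $[h,\alpha^2]\approx|\alpha|^2$ and $[S,S]=[h,h]+2[h,\theta^2]$, we obtain \eqref{eq:alg2}.

Write $B=tS+B_0$ with $[S,B_0]=0$. Then $\|B\|^2=t^2[S,S]-[B_0,B_0]$, and the bracket is negative definite on the orthogonal complement of $S$. Hence $\|\cdot\|$ is a norm which satisfies the first inequality of \eqref{eq:alg3}. Finally, each term of
\[
 [B,B']=\sum_{i\ne j}(B_{ii}B'_{jj}-B_{ij}B'_{ij})
\]
contains the index $n$ at most twice, so $|[B,B']|\le C\omega^2|B|_*|B'|_*$. As $|S|_*\le C$, the second inequality follows.
\end{proof}

Now let $M$ be an immersed $C^{1,1}$ hypersurface in $N$ with a continuous unit normal $\nu$ and induced metric $g$. We use the convention $A(X,Y)=\langle\overline\nabla_XY,\nu\rangle$ and $H=\tr A$. In suitable smooth coordinates of $N$, the hypersurface is locally the graph of a $C^{1,1}$ function $f(x^1,\dots,x^n)$. We call $x$ a \emph{graph chart}. In such a chart
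\begin{equation}\label{eq:graph}
 A_{ij}=\mu f_{ij}+\beta_{ij},
\end{equation}
where $\mu$, $\beta_{ij}$, and also $g_{ij}$, are smooth functions of $(x,f,Df)$. They are therefore locally Lipschitz. The Christoffel symbols are locally bounded, and so is the Ricci tensor $\Ric$ of $M$, which we define by the Gauss equation. For $\rho\in C^\infty(N)$, the Hessian of the restriction to $M$ is
\begin{equation}\label{eq:hess}
 \nabla^2\rho=h+\sigma A,\qquad\text{where } h=\overline\nabla{}^2\rho|_{TM},\quad\sigma=\nu(\rho).
\end{equation}
Both $h$ and $\sigma$ are locally Lipschitz. From now on $d\rho$, critical points and level sets always refer to the restriction of $\rho$ to $M$.

Let $J=-\bRic(\nu,\cdot)|_{TM}$. As observed in \cite[Section 3]{G}, condition \eqref{eq:hyp} says that the form $\bRic+\frac12(R-\overline R)\bar g$ is positive semidefinite. This form is locally bounded, and its value on $(\nu,\nu)$ is $\frac12[A,A]$ by the Gauss equation. The Cauchy--Schwarz inequality then gives
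\begin{equation}\label{eq:J}
 [A,A]\ge0,\qquad |J|^2\le C[A,A]
\end{equation}
almost everywhere on each compact set. We use \eqref{eq:hyp} only through \eqref{eq:J}. In Euclidean space $J=0$ and $[A,A]=R$.

\begin{prop}\label{pr:identity}
Let $u\in W^{2,2n}_{\rm loc}$ on an open subset of $M$, and put $B=A-\nabla^2u$. Let $\phi$ be a Lipschitz function and $Z$ a one-form of class $W^{1,2}$, both compactly supported in that subset. Then
\begin{equation}\label{eq:identity}
\begin{split}
 \int\phi\big([A,A]-[B,B]\big)
 &=\int[2uB-du^2,\nabla Z]+\int[A+B,(Z-d\phi)\,du]\\
 &\quad+\int\Ric(du,2uZ-\phi\,du)+2\int\langle J,\phi\,du-uZ\rangle,
\end{split}
\end{equation}
where $du^2=du\otimes du$.
\end{prop}
\begin{proof}
For every compactly supported one-form $\zeta\in W^{1,2}$ we have
\begin{gather}
 \int[A,\nabla\zeta]=\int\langle J,\zeta\rangle,\qquad
 \int[\nabla^2u,\nabla\zeta]=\int\Ric(du,\zeta),\label{eq:weak1}\\
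 \int[\nabla^2u,\zeta\,du]=\int[du^2,\nabla\zeta].\label{eq:weak2}
\end{gather}
When all data are smooth, these are the weak forms of the contracted Codazzi equation $\dive(Hg-A)=-J$ and of
\[
 \dive(\Delta u\,g-\nabla^2u)=-\Ric(du,\cdot),\qquad
 \dive(|du|^2g-du^2)=\nabla^2u(du,\cdot)-\Delta u\,du.
\]
They extend to Sobolev $u$ and $\zeta$ by density. If $M$ is only $C^{1,1}$, we may assume that $\zeta$ is supported in a graph chart, and we mollify $f$. The metric, the Christoffel symbols, $A$, $\Ric$ and $J$ converge boundedly almost everywhere, so the formulas persist.

Now $[A,A]-[B,B]=[A+B,\nabla^2u]$. Taking $\zeta=\phi\,du$ in \eqref{eq:weak1}, we find that the left side of \eqref{eq:identity} equals
\[
 \int\phi\big(2\langle J,du\rangle-\Ric(du,du)\big)+\int[A+B,(Z-d\phi)\,du]-\int[2B+\nabla^2u,Z\,du].
\]
Taking $\zeta=uZ$ in \eqref{eq:weak1} gives
\[
 -\int[B,Z\,du]=\int u\big([B,\nabla Z]-\langle J,Z\rangle+\Ric(du,Z)\big).
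\]
The remaining term is computed by \eqref{eq:weak2} with $\zeta=Z$.
\end{proof}

\section{The obstacle problem}\label{se:obstacle}

In this section $M$ is two-sided and satisfies \eqref{eq:J}. We fix open sets $\Omega_0\Subset\Omega_1\Subset M$, which may equal $M$ if $M$ is closed, and a function $\rho$ which is admissible on $\overline\Omega_1$. The positive constants $c,C,C_1,\dots$ depend only on these data. The parameter $\lambda$ is always assumed to be larger than such a constant.

At each point of $\Omega_1$ we use the notation of Proposition~\ref{pr:algebra}, with $h$ as in \eqref{eq:hess} and $\theta=\sqrt\lambda\,d\rho$. Define
\[
 Lu=\frac{[S,\nabla^2u]}{[S,S]},\qquad F=\frac{[S,A]}{[S,S]}.
\]
The operator $L$ is elliptic by \eqref{eq:alg2}, and $|F|\le C$ by \eqref{eq:alg3}. Moreover, $F\ge0$ almost everywhere on $\{H\ge0\}$, because $A\in\overline\Gamma$ there.

By Lemma~\ref{le:existence} there is a function $u=u_\lambda\in W^{2,2n}_{\rm loc}(\Omega_1)$ with $0\le\lambda u\le C$ such that $Lu-\frac\lambda2u\le F$ almost everywhere, with equality on the open set $U=\{u>0\}$. Put
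\[
 v=\lambda u,\qquad \xi=\sqrt\lambda\,du,\qquad B=A-\nabla^2u,
\]
and define the energy density
\[
 \E=\|B\|^2+\omega^2\big(v^2+|\xi|_*^2\big)\ \text{ on }U,\qquad \E=0\ \text{ outside }U.
\]
The equation on $U$ says that
\begin{equation}\label{eq:onU}
 [S,B]=-\tfrac12v[S,S],\qquad\text{hence}\qquad -[B,B]=\|B\|^2-\tfrac12v^2[S,S].
\end{equation}
Almost everywhere outside $U$ we have $du=0$, $B=A$ and $[S,A]\ge0$, so that $B\in\overline\Gamma$. Together with \eqref{eq:alg3}, this shows that almost everywhere in $\Omega_1$
\begin{equation}\label{eq:almost}
 [S',B]\ge-\|S'\|\sqrt\E\qquad\text{for all }S'\in\overline\Gamma.
\end{equation}

The operator $L$ degenerates as $\lambda\to\infty$, but it is uniformly elliptic on suitably flattened balls. Cover $\overline\Omega_0$ by finitely many graph charts in $\Omega_1$. For each $p\in\overline\Omega_0$, select one which contains a ball of fixed radius about $p$, and make an affine change of coordinates so that
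\[
 x(p)=0,\qquad g_{ij}(p)=\delta_{ij},\qquad d\rho(p)=|d\rho(p)|\,dx^n.
\]
These coordinates do not depend on $\lambda$. Let $e_i=1$ for $i<n$ and $e_n=\omega(p)$, and define
\[
 z^i=\sqrt\lambda\,e_i\,x^i,\qquad Q=Q_\lambda(p)=\{|z|<1\}.
\]

\begin{lemma}\label{le:box}
The following statements hold uniformly in $p$ and $\lambda$.
\begin{enumeratei}
\item On $\{|z|<2\}$ we have $\omega\approx\omega(p)\le C\sqrt\lambda$, $\lambda(g+\theta^2)\approx|dz|^2$, and $\lambda|\rho-\rho(p)|\le C_1$.
\item On $\{|z|<2\}$ we have $\lambda^{-1}L=a^{ij}\p_{z^i}\p_{z^j}+b^k\p_{z^k}$, where $(a^{ij})\approx(\delta^{ij})$ and $|D_za^{ij}|+|b^k|\le C$.
\item In the coordinates $z$, $\|v\|_{C^{1,1/2}(Q)}\le C$. Moreover,
\[
 \avg{Q}\Big(\frac{\E}{\omega^2}\Big)^n\le C,\qquad v(p)+|\xi(p)|_*\le Cv(p)^{1/3}.
\]
\end{enumeratei}
\end{lemma}
\begin{proof}
Components of tensors refer to the coordinates $x$. The functions $\theta_i=\sqrt\lambda\,\p\rho/\p x^i$ are uniformly Lipschitz in $z$. In particular $\theta_i-\theta_i(p)$ is bounded, so $\omega\approx\omega(p)$ and $g+\theta^2\approx|dx|^2+\theta(p)^2=\lambda^{-1}|dz|^2$. Also $\lambda|\rho-\rho(p)|\le|z^n|+C\lambda|x|^2$. This proves (i).

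The bracket is $[B,B']=G^{ijkl}B_{ij}B'_{kl}$ with $G^{ijkl}=g^{ij}g^{kl}-g^{il}g^{kj}$. This coefficient vanishes if $i=k$ or $j=l$, and hence if more than two indices equal $n$. It follows that the functions
\[
 \tilde G^{ijkl}=\frac{e_ie_je_ke_l}{\omega(p)^2}\,G^{ijkl},\qquad \tilde S_{kl}=\frac{S_{kl}}{e_ke_l}\qquad\text{(no summation)}
\]
are uniformly bounded and uniformly Lipschitz in $z$. The coefficient $a^{ij}$ is the quotient of $\tilde G^{ijkl}\tilde S_{kl}$ by the full contraction $\tilde G(\tilde S,\tilde S)=[S,S]/\omega(p)^2\approx1$, so it has the same properties. Uniform ellipticity follows from \eqref{eq:alg2} and (i). The first order coefficients of $L$ in the coordinates $x$ are bounded, and $\lambda^{-1}\p_{x^k}=\lambda^{-1/2}e_k\p_{z^k}$ with $e_k\le C\sqrt\lambda$. This proves (ii).

Both $v$ and $\lambda^{-1}Lv=(F+v/2)1_U$ are bounded. By \cite[Theorem 9.11]{GT}, $v$ is bounded in $W^{2,2n}(Q)\subset C^{1,1/2}(Q)$. By (i),
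\[
 |\xi|_*\approx|D_zv|,\qquad |B|_*\le C\big(1+|D_zv|+|D_z^2v|\big).
\]
With \eqref{eq:alg3}, this gives the integral bound. Finally, since $v\ge0$, we have $t|D_zv(p)|\le v(p)+Ct^{3/2}$ for $0\le t<1$, and we let $t$ be a small multiple of $v(p)^{2/3}$.
\end{proof}

The next quantity measures how far $M$ is from being mean convex on $Q_\lambda(p)$, in a weak sense. We write $t^\pm=\max(\pm t,0)$.

\begin{defi}\label{de:defect}
The defect at $p\in\overline\Omega_0$ is
\[
 d_\lambda(p)=\inf\bigg\{\lambda\tilde u(p)+\Big(\avg{Q}\big((F-L\tilde u)^-\big)^n\Big)^{1/n}\ :\ \tilde u\in W^{2,n}(Q),\ \tilde u\ge0\bigg\},
\]
where $Q=Q_\lambda(p)$.
\end{defi}

\begin{lemma}\label{le:defect}
There is a constant $\gamma\in(0,1)$ such that, with $Q=Q_\lambda(p)$,
\begin{equation}\label{eq:defect}
 v(p)\le\gamma\sup_Qv+Cd_\lambda(p),\qquad d_{2\lambda}(p)\le C\Big(\avg{Q}\E\Big)^{1/(2n)}.
\end{equation}
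\end{lemma}
\begin{proof}
Let $\psi=(\gamma+(1-\gamma)|z|^2)\sup_Qv$. By Lemma~\ref{le:box}(ii), $\lambda^{-1}L\psi\le\psi/2$ if $\gamma$ is close enough to $1$. Given $\tilde u\ge0$, the function $y=v-\lambda\tilde u-\psi$ is nonpositive on $\p Q$. On $\{y>0\}$ we have $v>\psi\ge0$. This set is thus contained in $U$, and on it
\[
 \lambda^{-1}Ly\ge F+\tfrac12v-L\tilde u-\tfrac12\psi\ge-(F-L\tilde u)^-.
\]
The Aleksandrov maximum principle \cite[Theorem 9.1]{GT}, applied on $\{y>0\}$ in the coordinates $z$, gives the first inequality.

For the second, let primes denote the objects belonging to $2\lambda$, and take $\tilde u=u$ in the definition of $d_{2\lambda}(p)$. We have $Q'\subset Q$ and $|Q'|\approx|Q|$. Since $S'=h+2\theta^2$ satisfies $\|S'\|\le C\omega$ and $[S',S']\approx\omega^2$, inequality \eqref{eq:almost} yields
\[
 F'-L'u=\frac{[S',B]}{[S',S']}\ge-C\frac{\sqrt\E}{\omega}.
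\]
Let $m$ be the mean value of $\E/\omega^2$ on $Q$. By Lemma~\ref{le:box}(iii), $m\le C$, and interpolation between $L^2$ and $L^{2n}$ bounds the $L^n$ mean of $\sqrt\E/\omega$ by $Cm^{1/(2n-2)}$. Since $v$ is bounded and uniformly Lipschitz in $z$, and $v^2\le\E/\omega^2$, we also have $v(p)\le Cm^{1/(n+2)}$. Both exponents are at least $1/(2n)$, and $\omega\ge1$.
\end{proof}

For an open set $V\subset\Omega_0$ and $t\in\R$, we write $V_t=V\cap\{\rho>t\}$. The following estimate is the heart of the proof.

\begin{thm}\label{th:carleman}
There is a constant $\epsilon>0$ with the following property. Let $V\subset\Omega_0$ be open, with $\rho\le s$ on $\p V$. If $v+|\xi|_*\le\epsilon$ on $V_s$, then
\[
 \int_{V_s}e^{\lambda(\rho-s)}\,\E\le C\int_{V_s}\E.
\]
\end{thm}
\begin{proof}
Fix a function $\chi$ on $\R$ which is the square of a smooth function, with $\chi(t)=0$ for $t\le1$ and $\chi(t)=e^t$ for $t\ge2$. On $V_s$ define
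\[
 \tau=\lambda(\rho-s)-\sigma v,\qquad \eta=\theta-\sigma\xi,\qquad \phi=\chi(\tau),\qquad Z=\sqrt\lambda\,\chi'(\tau)\,\eta.
\]
We take $\epsilon\le1$ so small that $|\sigma v|\le\frac12$. Then $\phi$ and $Z$ vanish where $\rho<s+1/(2\lambda)$. Hence they have compact support in $V_s$, and Proposition~\ref{pr:identity} applies. All the integrands in \eqref{eq:identity} vanish almost everywhere outside $U$, so we work on $U$.

We have $d\tau=\sqrt\lambda\,\eta-v\,d\sigma$, and thus $Z-d\phi=\chi'v\,d\sigma$. By \eqref{eq:hess}, $\nabla^2\rho-\sigma\nabla^2u=h+\sigma B$. Since $Z=\lambda\chi'(d\rho-\sigma\,du)$, the symmetric part of $\lambda^{-1}\nabla Z$ is $\chi'(h+E_1)+\chi''(\theta^2+E_2)$, where
\[
 E_1=\sigma B-\lambda^{-1/2}d\sigma\,\xi,\qquad E_2=-\sigma\,\xi\,(\eta+\theta)-\lambda^{-1/2}v\,d\sigma\,\eta.
\]
Put $P=2vB-\xi^2$. Then \eqref{eq:identity} states that the function
\[
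 I=\chi\big([A,A]-[B,B]\big)-\chi'[P,h+E_1]-\chi''[P,\theta^2+E_2]-I_1-I_2
\]
has integral zero over $U\cap V_s$, where
\begin{align*}
 I_1&=\lambda^{-1/2}\chi'v\,[A+B,d\sigma\,\xi]+\lambda^{-1}\Ric(\xi,2\chi'v\eta-\chi\xi),\\
 I_2&=2\lambda^{-1/2}\langle J,\chi\xi-\chi'v\eta\rangle.
\end{align*}

We estimate these terms with Proposition~\ref{pr:algebra}. The quantities $\sigma$, $|d\sigma|_*$, $|\eta|_*$ and $|\Ric|$ are bounded, and $\omega(v+|\xi|_*)\le2\sqrt\E$. Therefore
\begin{gather*}
 \|A\|+\|h\|+\|\theta^2\|\le C\omega,\qquad \|P\|\le C(v+|\xi|_*)\sqrt\E,\\
 \|E_1\|+\|E_2\|+\|d\sigma\,\xi\|+v\|A+B\|+|\xi|+v|\eta|\le C\sqrt\E.
\end{gather*}
It follows that
\begin{gather*}
 |[P,E_1]|+|[P,E_2]|\le C\epsilon\,\E,\qquad |[P,h]|+|[P,\theta^2]|\le C\E,\\
 |I_1|\le C\lambda^{-1/2}(\chi+|\chi'|)\,\E.
\end{gather*}
By \eqref{eq:J},
\[
 |I_2|\le C\lambda^{-1/2}(\chi+|\chi'|)\sqrt{[A,A]\,\E}\le\chi[A,A]+C\lambda^{-1}\Big(\chi+\frac{\chi'^2}{\chi}\Big)\E.
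\]
Here $\chi'^2/\chi$, read as zero where $\chi=0$, is bounded on $[1,2]$ because $\chi$ is a square.

Thus $I=0$ where $\tau\le1$, and $I\ge-C\E$ where $1\le\tau\le2$. Where $\tau\ge2$ we have $\chi=\chi'=\chi''=e^\tau$, and \eqref{eq:onU} and \eqref{eq:alg2} give
\[
 -[B,B]-[P,S]=\|B\|^2+\tfrac12v^2[S,S]+[S,\xi^2]\ge c\,\E.
\]
Hence $I\ge(c-C\epsilon-C\lambda^{-1/2})e^\tau\E\ge\frac c2e^\tau\E$ there, if $\epsilon$ is small and $\lambda$ is large. We conclude that $\int_{\{\tau\ge2\}}e^\tau\E\le C\int_{V_s}\E$. The theorem follows because $|\tau-\lambda(\rho-s)|\le\frac12$.
\end{proof}

By iterating this estimate, we show that a small defect at a single scale already implies mean convexity on a slightly smaller set.

\begin{thm}\label{th:small}
There are constants $\delta,\lambda_0,C_2>0$ with the following property. Let $V\subset\Omega_0$ be open, with $\rho\le s$ on $\p V$. Suppose that $V_s$ has diameter at most $r$ in $M$, and that $|d\rho|\le r$ on $V_s$. If $d_\lambda\le\delta$ on $V_s$ for some $\lambda\ge\lambda_0$, then $H\ge0$ almost everywhere on $V_{\bar s}$, where
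\[
 \bar s=s+C_2\lambda^{-1}\log(2+\lambda r^2).
\]
\end{thm}
\begin{proof}
Since $Q_\lambda(p)$ is connected, Lemma~\ref{le:box}(i) shows that
\begin{equation}\label{eq:nested}
 Q_\lambda(p)\subset V_t\qquad\text{if }t\ge s\text{ and }p\in V_{t+C_1/\lambda}.
\end{equation}
Let $m_k$ be the supremum of $v$ on $V_{s+kC_1/\lambda}$. Then $m_0\le C$, and $m_{k+1}\le\gamma m_k+C\delta$ by \eqref{eq:defect}. In view of Lemma~\ref{le:box}(iii), we can fix $\delta$ and $k$, depending only on the data, so that $v+|\xi|_*\le\epsilon$ on $V_{s'}$, where $s'=s+kC_1/\lambda$.

Put $\Lambda=2+\lambda r^2$. For $p\in V_s$ we have $\omega(p)^2\le\Lambda$. Hence $Q_\lambda(p)$ contains the ball of radius $c(\lambda\Lambda)^{-1/2}$ about $p$, and
\[
 |Q_\lambda(p)|\ge c\Lambda^{-1/2}\lambda^{-n/2},\qquad \int_{Q_\lambda(p)}\E\le C\Lambda\lambda^{-n/2}.
\]
As $r\le(\Lambda/\lambda)^{1/2}$, at most $C\Lambda^n$ of these sets cover $V_s$. Theorem~\ref{th:carleman}, applied at the level $s'$, now gives
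\begin{equation}\label{eq:decay}
 \int_{V_{s'}}e^{\lambda(\rho-s)}\E\le C\Lambda^{n+1}\lambda^{-n/2}.
\end{equation}
By \eqref{eq:nested} and the second inequality of \eqref{eq:defect},
\[
 d_{2\lambda}(p)^{2n}\le C\Lambda^{n+2}e^{-\lambda(\rho(p)-s)}\qquad\text{for }p\in V_{s'+C_1/\lambda}.
\]
Thus, for a large constant $C_3$, we have $d_{2\lambda}\le\delta$ on $V_{s_1}$, where $s_1=s+C_3\lambda^{-1}\log\Lambda>s'$.

The hypotheses now hold for $(2\lambda,s_1)$ with the same $r$. We repeat the argument with
\[
 \lambda_j=2^j\lambda,\qquad s_0=s,\qquad s_{j+1}=s_j+C_3\lambda_j^{-1}\log(2+\lambda_jr^2).
\]
Since $\log(2+\lambda_jr^2)\le(j+1)\log\Lambda$, we have $s_j\le\bar s$ for all $j$ if $C_2=4C_3$. Let $u_j$ and $\E_j$ belong to $\lambda_j$. By \eqref{eq:decay}, $\lambda_j\E_j\to0$ in $L^1_{\rm loc}(V_{\bar s})$. On the other hand, \eqref{eq:almost} with $S'=g$ gives
\[
 H-\Delta u_j\ge-C\sqrt{\lambda_j\E_j}.
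\]
We multiply by a nonnegative $C^{1,1}$ function $\varphi$ with compact support in $V_{\bar s}$ and integrate. Since $0\le u_j\le C/\lambda_j$, the term $\int\varphi\,\Delta u_j=\int u_j\Delta\varphi$ tends to zero. Hence $\int\varphi H\ge0$.
\end{proof}

\section{The sign of the mean curvature}\label{se:proofs}

We keep the setting of Section~\ref{se:obstacle}. Let $K^+$ and $K^-$ be the essential supports of $H^+$ and $H^-$. These sets are closed, and $H\ge0$ almost everywhere on an open set if and only if that set is disjoint from $K^-$. Reversing $\nu$ exchanges $K^+$ and $K^-$ and preserves all our hypotheses. We first show that mean convexity passes through a regular level of $\rho$.

\begin{lemma}\label{le:regular}
Let $V\subset\Omega_0$ be open, with $\rho<s$ on $\p V$. Suppose that $\rho$ has no critical point in $V\cap\{\rho=s\}$. If $V_s$ is disjoint from $K^-$, then so is $V_{\bar s}$ for some $\bar s<s$.
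\end{lemma}
\begin{proof}
Put $t=\lambda^{-3/4}$. We claim that $d_\lambda\le C\lambda^{-1/4}$ on $V_{s-t}$ for large $\lambda$, where the constants may now depend on $V$ and $s$. Since $\lambda^{-1}\log\lambda=o(t)$, the lemma then follows from Theorem~\ref{th:small}, applied at the level $s-t$ with a fixed $r$.

Let $p\in V_{s-t}$ and $Q=Q_\lambda(p)$. If $\rho(p)>s+t$, then $Q\subset V_s$ and $F\ge0$ on $Q$, so $d_\lambda(p)=0$. Otherwise $|\rho(p)-s|\le t$. By compactness, $|d\rho(p)|$ and the distance from $p$ to $\p V$ are then bounded below. In the coordinates $x$ at $p$ there is consequently a vector $a$ in the direction of the $x^n$-axis, with $|a|\le Ct$, such that $Q+a\subset V_s$. With $f$ and $\mu$ as in \eqref{eq:graph}, let
\[
 \tilde u(x)=\mu(p)\big(f(x)-f(x+a)\big)+\text{const},
\]
where the constant is chosen so that $\inf_Q\tilde u=0$. Then $|D\tilde u|\le Ct$, and $|x|\le\lambda^{-1/2}$ on $Q$. Hence $\lambda\tilde u\le C\lambda^{-1/4}$. Moreover, \eqref{eq:graph} gives
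\[
 (A-\nabla^2\tilde u)_{ij}(x)=A_{ij}(x+a)+O(\lambda^{-1/2})\qquad\text{for almost every }x\in Q.
\]
With respect to the inner product $g(x+a)$, the matrices $A(x+a)$, $h(x)$ and $\theta(x)^2$ all lie in $\overline\Gamma$ when $\lambda$ is large. So the bracket of $S(x)$ and $A(x+a)$ for that inner product is nonnegative. Replacing $g(x+a)$ by $g(x)$ changes it by at most $Ct\omega^2$. Therefore $F-L\tilde u\ge-C\lambda^{-1/2}$ on $Q$, and the claim follows.
\end{proof}

To treat the critical levels we need a substitute for a Morse function. Fix a countable atlas of graph charts. We call $p\in M$ a \emph{good point} if, in each chart of the atlas containing $p$, the map $Df$ is differentiable at $p$, the matrix $D^2f(p)$ is the Lebesgue value of $D^2f$ at $p$, and $[A,A](p)\ge0$. Almost every point is good. If $p$ is good and $A(p)\ne0$, then $H(p)\ne0$, and the set where $H$ has the sign of $H(p)$ has density one at $p$.

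We call $\rho$ \emph{generic} if each of its critical points is a good point at which $\nabla^2\rho=h+\sigma A$ is nondegenerate. In a chart centered at such a point, $D\rho(x)=Px+o(|x|)$ with an invertible symmetric matrix $P$. In particular the critical points are isolated, and local maxima are strict. Fix a smooth embedding $\Psi:N\to\R^k$ and put
\[
 \rho_y=\rho+\langle y,\Psi\rangle,\qquad y\in\R^k.
\]
This function is admissible on $\overline\Omega_1$ for small $y$, and it is generic for almost every $y$ by Lemma~\ref{le:generic}.

\begin{lemma}\label{le:max}
If $\rho$ is generic and has a local maximum at $p\in\Omega_0$, then $p\notin K^+\cap K^-$.
\end{lemma}
\begin{proof}
At $p$ the form $h+\sigma A$ is negative definite and $\tr h>0$, so $A(p)\ne0$. We may assume $H(p)>0$. Let $V\subset\Omega_0$ be a small ball about $p$ on whose closure $\rho(p)-\rho\ge c\operatorname{dist}(p,\cdot)^2$. For $\ell\ge1$ put $s=\rho(p)-\ell/\lambda$. If $\lambda$ is large, then $\rho<s$ on $\p V$, and the conditions on $r$ in Theorem~\ref{th:small} hold with $r^2=C_4\ell/\lambda$, where $C_4$ is independent of $\ell$ and $\lambda$. Fix $\ell$ so that $C_2\log(2+C_4\ell)<\ell$. Then $\bar s<\rho(p)$.

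For $q\in V_s$ we have $\omega(q)^2\le1+C_4\ell$. Hence $Q_\lambda(q)$ has volume at least $c\lambda^{-n/2}$ and lies in the ball of radius $C\lambda^{-1/2}$ about $p$, with constants depending on $\ell$. The function $F^-$ is bounded and vanishes almost everywhere outside $\{H<0\}$, a set of density zero at $p$. Taking $\tilde u=0$, we see that $\sup_{V_s}d_\lambda\to0$ as $\lambda\to\infty$. By Theorem~\ref{th:small}, $p\notin K^-$.
\end{proof}

In the next lemma $\rho$ is generic, and $\Omega\Subset\Omega_0$ is an open set with $\rho<0$ on $\p\Omega$. For $s\ge0$ let $X_s$ be the compact set $\Omega\cap\{\rho\ge s\}$. The maximum of $\rho$ on a connected component of $X_s$ is attained at a critical point. Therefore $X_s$ has finitely many components, and each of them is open in $X_s$.

\begin{lemma}\label{le:critical}
Let $X$ be a connected component of $X_s$ which meets $K^-$. If $\rho=s$ on $X\cap K^-$, then $X$ is a single point.
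\end{lemma}
\begin{proof}
Choose an open neighborhood $V\Subset\Omega$ of $X$ with $\overline V\cap X_s=X$. The function
\[
 m(y)=\max_{K^-\cap\overline V}\rho_y
\]
is a maximum of affine functions of $y$, so it is convex. We have $m(0)=s$, and $\rho_y<m(y)$ on $\p V$ for small $y$. Lemma~\ref{le:regular}, applied to $\rho_y$, shows that $m(y)=\rho_y(p_y)$ for some critical point $p_y\in V$ of $\rho_y$. As $y\to0$, the point $p_y$ approaches the finite set $\{p_1,\dots,p_l\}$ of critical points of $\rho$ in $X\cap\{\rho=s\}$.

In a chart centered at $p_i$ we have
\[
 D\rho_y(x)=P_ix+T_iy+o(|x|)+O(|x||y|).
\]
Here $P_i$ is the Hessian of $\rho$ at $p_i$, and $T_i:\R^k\to\R^n$ is the transpose of the differential of $\Psi|_M$, so $T_i$ is onto. If $p_y$ is near $p_i$, its coordinates are therefore $-P_i^{-1}T_iy+o(|y|)$, and $m(y)=\Pi_i(y)+o(|y|^2)$, where
\[
 \Pi_i(y)=s+\langle y,\Psi(p_i)\rangle-\tfrac12\langle P_i^{-1}T_iy,T_iy\rangle.
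\]
Thus $\min_i|m(y)-\Pi_i(y)|=o(|y|^2)$.

Choose a closed ball $Y\subset\R^k$ on which the lowest order homogeneous part of each nonzero difference $\Pi_i-\Pi_j$ has no zero. For $y\in Y$ and $0<t<t_0$, with $t_0$ small, distinct polynomials in our list differ at $ty$ by at least $ct^2$. Since $m$ is continuous and $(0,t_0)\times Y$ is connected, there is a single index $i$ such that $m(ty)=\Pi_i(ty)+o(t^2)$ for all $y\in Y$. Then
\[
 -\tfrac12\langle P_i^{-1}T_iy,T_iy\rangle=\lim_{t\to0^+}\frac{m(ty)-s-t\langle y,\Psi(p_i)\rangle}{t^2}
\]
is a convex function of $y\in Y$. As $T_i$ is onto, $P_i$ is negative definite. So $p_i$ is a strict local maximum at the level $s$. It is an isolated point of the connected set $X$, and $X=\{p_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cap}]
Let $\Omega$ be a relatively compact component of $\{\rho>0\}$, and choose $\Omega\Subset\Omega_0\Subset\Omega_1\Subset M$. Suppose that $H$ does not have a sign on $\Omega$. Then some path in $\Omega$ joins $K^+$ to $K^-$. After a small perturbation of $\rho$ and the subtraction of a small constant, we may assume that $\rho$ is generic, admissible on $\overline\Omega_1$, positive on the path, and negative on $\p\Omega$.

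Let $s$ be the supremum of all $t\ge0$ for which a component of $X_t$ meets both $K^+$ and $K^-$. A Hausdorff limit of compact connected sets is connected, so some component $X$ of $X_s$ meets both sets. If $X$ were a point, it would be a local maximum in $K^+\cap K^-$, contrary to Lemma~\ref{le:max}. By Lemma~\ref{le:critical}, applied to $\nu$ and to $-\nu$, the open set $X\cap\{\rho>s\}$ therefore meets both $K^+$ and $K^-$. By the choice of $s$, none of its components meets both. Let $V^-$ be the union of the components which meet $K^-$, and $V^+$ the union of the others. These sets are open, disjoint and nonempty, and $\pm H\ge0$ almost everywhere on $V^\pm$.

A point of $X$ outside $\overline{V^+}\cup\overline{V^-}$ would be a local maximum at the level $s$, and hence isolated in $X$. So there is no such point. Since $X$ is connected, we find $p\in\overline{V^+}\cap\overline{V^-}$, and necessarily $\rho(p)=s$. A regular point has arbitrarily small neighborhoods in which $\{\rho>s\}$ is connected, so $p$ is critical. After a linear change of a graph chart, we have coordinates $x=(x_+,x_-)$ centered at $p$ in which
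\[
 D\rho=(x_+,-x_-)+o(|x|),\qquad \rho-s=\tfrac12\big(|x_+|^2-|x_-|^2\big)+o(|x|^2).
\]
For small $r$, the truncated cone $\mathcal C=\{2|x_-|<|x_+|<r\}$ lies in $V^+\cup V^-$. If $x$ is close to $0$ and $\rho(x)>s$, then $|x_-|<2|x_+|$. The function $\rho$ then increases along the segment $(tx_+,x_-)$, $1\le t\le4$, which ends in $\mathcal C$. Hence each of $V^+$ and $V^-$ contains a component of $\mathcal C$. In particular both sets have positive lower density at $p$.

It also follows that $\mathcal C$ is disconnected, so $\nabla^2\rho(p)=h+\sigma A$ has only one positive eigenvalue. Since $h$ has at least two, $A(p)\ne0$. But then one of the sets $\{H>0\}$ and $\{H<0\}$ has density one at $p$. This is incompatible with the signs of $H$ on $V^+$ and $V^-$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and \ref{th:riem}]
Let $\rho$ be the convex function; in $\R^{n+1}$ take $\rho=|x|^2$. The restriction $h$ of its Hessian to a hyperplane is positive semidefinite of rank at least two, so $\rho$ is admissible. Adding a constant, we may assume $\rho>0$ on $M$. If $M$ is two-sided, the result follows from Theorem~\ref{th:cap}. Otherwise the unit normals of $M$ form a connected closed two-sided double cover. There $H$ has a sign and is odd under the deck transformation, so $H=0$. Then $\Delta\rho=\tr h>0$ by \eqref{eq:hess}, which contradicts $\int\Delta\rho=0$.
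\end{proof}

In Euclidean space, Theorem~\ref{th:cap} also holds for caps cut off by hyperplanes.

\begin{cor}
Let $M$ be a two-sided immersed $C^{1,1}$ hypersurface in $\R^{n+1}$ with $R\ge0$ almost everywhere, and let $\ell$ be an affine function. Then $H$ has a sign on each relatively compact component of $\{\ell>0\}$. If $\ell|_M$ is proper and bounded above, then $H$ has a sign on $M$.
\end{cor}
\begin{proof}
A path in such a component lies in a relatively compact component of $\{\ell+\epsilon^2|x|^2-\epsilon>0\}$ for small $\epsilon>0$. By Theorem~\ref{th:cap}, it cannot join $K^+$ to $K^-$. For the last statement, add large constants to $\ell$.
\end{proof}

With Theorem~\ref{th:main} in hand, the smoothing follows familiar lines (compare \cite{HS} and \cite{HW}).

\begin{proof}[Proof of Theorem~\ref{th:mcf}]
By Theorem~\ref{th:main}, we may assume $|A|\le H$ almost everywhere. In a graph chart, replace $f$ by $f+\psi(f_\epsilon-f)$, where $f_\epsilon$ is a mollification and $0\le\psi\le1$ is a cutoff function. The new Hessian is $(1-\psi)D^2f+\psi(D^2f)_\epsilon+o(1)$, uniformly as $\epsilon\to0$. Both $|A|$ and $|A|-H$ are convex functions of $D^2f$, and $Df$ is continuous. Hence their essential suprema increase by at most $o(1)$. Doing this in finitely many charts, we obtain smooth immersed hypersurfaces $M^j\to M$ in $C^1$, with $|A|\le C$ and $|A|-H\le1/j$.

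By the standard estimates \cite{Hu,EH}, their mean curvature flows exist on a common interval $[0,T]$, with $|\nabla^lA|\le C_lt^{-l/2}$ for all $l\ge0$. The time derivatives of the immersions and of their differentials are thus bounded by $Ct^{-1/2}$. A subsequence converges to a flow $M_t$ which is smooth for $t>0$ and tends to $M$ in $C^1$. The evolution equations of \cite{Hu} and Kato's inequality give, for $\epsilon>0$,
\[
 (\p_t-\Delta-|A|^2)H=0,\qquad (\p_t-\Delta-|A|^2)\sqrt{|A|^2+\epsilon}\le0.
\]
Thus $|A|-H\le C/j$ along the $j$th flow, and $|A|\le H$ on $M_t$. Each $M_t$ has a point where $A$ is definite, and $|A|<H$ there. The strong maximum principle first gives $H>0$, so that $|A|$ is smooth, and then $H-|A|>0$. Hence $R>0$ on $M_t$.
\end{proof}

\section{Examples}\label{se:examples}

We first show that the regularity in Theorem~\ref{th:main} cannot be lowered to $C^{1,\alpha}$. As in that theorem, the curvature is understood pointwise almost everywhere, and not in the sense of distributions.

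\begin{ex}\label{ex:holder}
Consider the symmetric Cantor set in $[0,1]$ whose $k$th stage consists of $2^k$ intervals of length $l_k=2^{-k}/(k+1)$. It has measure zero. Let $\kappa$ be its Cantor function, extended by $0$ to the left and by $1$ to the right. On an interval of length at most $l_k$ the function $\kappa$ increases by at most $2^{1-k}$, so $\kappa\in C^\alpha$ for all $\alpha<1$. Put
\[
 b(t)=\kappa(t)-\kappa(t-1),\qquad \varphi(t)=b(t-1)-b(t-3),\qquad f(x)=\int_0^{|x|}\varphi(t)\,dt.
\]
Then $f\ge0$ is supported in $\{1\le|x|\le5\}\subset\R^n$, and $f\in C^{1,\alpha}$ for all $\alpha<1$. Take a smooth closed convex hypersurface in $\{x^{n+1}\le0\}$ which contains the disk $\{|x|\le6,\ x^{n+1}=0\}$, and replace the disk by the graph of $f$.

The result is a closed embedded hypersurface. Outside a closed set of measure zero $\varphi$ is locally constant, so the graph is locally a piece of a round cone or of a hyperplane. Its principal curvatures there are $0$ and $\varphi/(|x|\sqrt{1+\varphi^2})$, the latter with multiplicity $n-1$. Hence $R\ge0$ almost everywhere. Since $\varphi$ takes both signs, $H$ is positive on one open set and negative on another.
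\end{ex}

The second example concerns the rank condition in Theorem~\ref{th:riem}. For the sharpness of the curvature bound, see \cite[Note 6.1]{G}.

\begin{ex}\label{ex:rank}
Let $N=\mathbb T^{n+1-m}\times\R^m$ with a flat product metric, where $\mathbb T^l$ is the $l$-dimensional torus. The squared norm on $\R^m$ defines a convex function on $N$ with Hessian of rank $m$. If $m\ge3$, every closed immersed $C^{1,1}$ hypersurface with $R\ge0$ is weakly mean convex by Theorem~\ref{th:riem}, although $N$ carries no strictly convex function when $m\le n$. If $m=2$, the product of $\mathbb T^{n-1}$ with a nonconvex smooth simple closed plane curve is a closed embedded flat hypersurface whose mean curvature changes sign.
\end{ex}

\appendix
\section{Existence and genericity}\label{se:appendix}

The obstacle problem is solved by the penalization method of Lewy and Stampacchia (see \cite[Chapter IV]{KS}).

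\begin{lemma}\label{le:existence}
In the setting of Section~\ref{se:obstacle}, there is $u\in W^{2,2n}_{\rm loc}(\Omega_1)$ such that $0\le\lambda u\le2\|F\|_{L^\infty}$ and $Lu-\frac\lambda2u\le F$ almost everywhere, with equality almost everywhere on $\{u>0\}$.
\end{lemma}
\begin{proof}
For fixed $\lambda$, the operator $L-\frac\lambda2$ is uniformly elliptic on $\Omega_1$ with Lipschitz leading coefficients. It can thus be written in divergence form, with bounded first order coefficients and a negative zeroth order coefficient. It satisfies the weak maximum principle, and by the Fredholm alternative it has a bounded inverse $L^2(\Omega_1)\to W^{1,2}_0(\Omega_1)$; see \cite[Sections 8.1, 8.2]{GT}. If $\Omega_1=M$, there is no boundary condition. By Schauder's fixed point theorem in $L^2(\Omega_1)$, for each $j\ge1$ there is $u_j\in W^{1,2}_0(\Omega_1)$ with
\[
 Lu_j-\tfrac\lambda2u_j=F^+\min(ju_j^+,1)-F^-.
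\]
The right side lies between $-F^-$ and $F$, and it is nonpositive where $u_j<0$. The maximum principle gives $0\le\lambda u_j\le2\|F\|_{L^\infty}$. By interior regularity \cite[Theorem 8.8, Lemma 9.16 and Theorem 9.11]{GT}, the sequence is bounded in $W^{2,2n}_{\rm loc}$. A subsequence converges weakly in this space, and locally uniformly, to a function $u$. On each compact subset of $\{u>0\}$ the right side equals $F$ for large $j$. So $u$ has the required properties.
\end{proof}

\begin{lemma}\label{le:generic}
The function $\rho_y=\rho+\langle y,\Psi\rangle$ is generic for almost every $y\in\R^k$.
\end{lemma}
\begin{proof}
We can cover $M$ by countably many open sets on each of which $n$ of the components of $\Psi$ form a $C^{1,1}$ coordinate system $x$. On one such set write $\Psi=(x,\Psi'')$ and $y=(y',y'')$. A point $x$ is critical for $\rho_y$ if and only if $y=\Phi(x,y'')$, where
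\[
 \Phi(x,y'')=\big(-D_x(\rho+\langle y'',\Psi''\rangle),\,y''\big).
\]
This is a locally Lipschitz map from an open subset of $\R^k$ to $\R^k$. The pairs $(x,y'')$ for which $x$ is not good, or at which $\Phi$ is not differentiable, form a null set, and its image is null. By the area formula, the set where $\det D\Phi=0$ also has null image. At a critical point of $\rho_y$, the determinant of $D\Phi$ is, up to sign, that of the Hessian of $\rho_y$. Hence $\rho_y$ is generic for all $y$ outside these countably many null sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Hypersurfaces with constant scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{CL} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds. II}, Michigan Math. J. \textbf{5} (1958), 5--12.

\bibitem{CDS} S. Conti, C. De Lellis, and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, arXiv:0905.0370.

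\bibitem{DL} M. do Carmo and E. Lima, \emph{Isometric immersions with semi-definite second quadratic forms}, Arch. Math. \textbf{20} (1969), 173--175.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

\bibitem{FZ} D. Faraco and X. Zhong, \emph{Quasiconvex functions and Hessian equations}, Arch. Ration. Mech. Anal. \textbf{168} (2003), 245--252.

\bibitem{G} M. Ghomi, \emph{Convexity of hypersurfaces in Riemannian manifolds}, arXiv:2612.11645.

\bibitem{GX} M. Ghomi and C. Xiong, \emph{Nonnegatively curved hypersurfaces with free boundary on a sphere}, arXiv:1707.03323.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GuT} A. Guerra and R. Tione, \emph{Constancy of the index for gradient mappings}, arXiv:2506.03906.

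\bibitem{HW} L.-H. Huang and D. Wu, \emph{Hypersurfaces with nonnegative scalar curvature}, J. Differential Geom. \textbf{95} (2013), 249--278; arXiv:1102.5749.

\bibitem{Hu} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. \textbf{183} (1999), 45--70.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, New York, 1980.

\bibitem{P} M. R. Pakzad, \emph{Convexity of weakly regular surfaces of distributional nonnegative intrinsic curvature}, arXiv:2206.09224.

\bibitem{R} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

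\bibitem{S} R. Sacksteder, \emph{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. \textbf{82} (1960), 609--630.

\bibitem{W} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. \textbf{1} (1935), 514--517.

\end{thebibliography}
\end{document}
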